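\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tf}{\tilde{f}}

\title[Medians and Hom complexes]{Medians in trees and Hom complexes with square-free codomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C15; Secondary 55U10}
\keywords{Hom complex; square-free graph; median; universal covering}

\begin{document}

\begin{abstract}
Let $G$ and $H$ be finite connected graphs with $H$ square-free. Matsushita and, independently, Fujii, Kimura and Nozaki showed that each component of the Hom complex $\Hom(G,H)$ has the homotopy type of a point, a circle, $H$, or a connected double cover of $H$. We give a short proof of this theorem. The median of three vertices in a tree induces a binary operation on a covering of the component, and the existence of this operation forces all homotopy groups of the covering to vanish.
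\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}

The Hom complex $\Hom(G,H)$ is a space built from the graph homomorphisms $G \to H$. It grew out of Lov\'asz's work \cite{Lovasz} on Kneser graphs, and Babson and Kozlov \cite{BK} developed it as a source of lower bounds for chromatic numbers. Its components are also the subject of the homomorphism reconfiguration problem, which Wrochna \cite{Wrochna} solved in polynomial time for square-free $H$.

\v{C}uki\'c and Kozlov \cite{CK} computed the homotopy type of $\Hom(G,H)$ for two cycles. Fujii et al.\ \cite{Fujii} then showed that only points and circles occur as components, up to homotopy, when $G$ is connected and $H$ is a cycle. The theorem for all square-free codomains was obtained independently in two papers.

\begin{theorem}[Matsushita \cite{Matsushita}; Fujii, Kimura and Nozaki \cite{FKN}] \label{theorem main}
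Let $G$ and $H$ be finite connected graphs, and assume that $H$ is square-free. Then each component of $\Hom(G,H)$ has the homotopy type of a point, a circle, $H$, or a connected double cover of $H$. If $G$ is not bipartite, then each component has the homotopy type of a point or a circle.
\end{theorem}

In this paper we give a simpler proof of Theorem~\ref{theorem main}. It uses only standard facts on posets, covering spaces and homotopy groups, which are listed in Section~\ref{section preliminaries}.

\subsection{Medians and the universal covering}

We keep the plan of \cite{Fujii, FKN, Matsushita}: construct a covering of a component, prove that it is contractible, and identify the deck group. The difficult step is the second. In \cite{Matsushita} it is carried out by attaching a directed graph to each multi-homomorphism, proving that these graphs are acyclic, and retracting along a three-stage filtration with closure operators. The corresponding proof in \cite{FKN} is based on this one.

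We replace this step with a single formula. The elements of the covering take values in the universal covering tree of $H$. Given two of them, we take at each vertex of $G$ the median of their values and the value of a fixed base point $o$. After a correction for parity, this gives a monotone operation $\mu$ with
\[ \mu(o,\xi) = \mu(\xi,o) = o, \qquad \mu(\xi,\xi) \ge \xi. \]
On a homotopy group, $\mu$ therefore induces a homomorphism that is trivial on both factors and is the identity on the diagonal. So the group is trivial. No deformation of the covering has to be constructed.

The principle that such operations restrict homotopy groups is well known; see Taylor \cite{Taylor} and Larose and Z\'adori \cite{LZ}. Meyer and Opr\v{s}al \cite{MO} applied it to finite Hom complexes, with inequalities in place of identities as above. Edge-preserving majority operations on graphs are also classical \cite{Bandelt}. Our contribution is to apply these ideas to the covering, which is infinite in general, by means of a set-valued median that commutes with all automorphisms of the tree (Lemma~\ref{lemma median}).

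The other two steps are streamlined forms of known arguments. Our covering is Matsushita's poset of equivariant multi-homomorphisms, written in terms of voltages \cite{GT} on the edges of $G$. In this form it requires neither the $2$-covering theory of \cite{Matsushita} nor the graph of reduced walks of \cite{FKN}. The computation of the deck group by centralizers and folds follows \cite{Wrochna} and \cite[Appendix]{Matsushita}.

Section~\ref{section preliminaries} collects the background. The covering is constructed in Section~\ref{section construction} and shown to be contractible in Section~\ref{section contractibility}. In Section~\ref{section fundamental group} we identify its deck group and deduce Theorem~\ref{theorem main}.

\section{Preliminaries} \label{section preliminaries}

\subsection{Graphs and Hom complexes}

Graphs are undirected and have no multiple edges. We write $x \sim y$ for adjacency and $N(x)$ for the set of neighbors of $x$. For sets of vertices, $A \sim B$ means that $a \sim b$ for all $a \in A$ and $b \in B$. A graph is \emph{square-free} if it has no loops and contains no $4$-cycle. In such a graph, two distinct vertices have at most one common neighbor.

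A \emph{multi-homomorphism} $\eta$ from $G$ to $H$ assigns a non-empty set $\eta(x) \subset V(H)$ to each vertex $x$ of $G$, so that $x \sim y$ implies $\eta(x) \sim \eta(y)$. Ordered by pointwise inclusion, these form the poset $\Hom(G,H)$. We identify a vertex with the corresponding one-point set, so that the graph homomorphisms are the minimal elements. Each component contains one, and $\Hom(G,H)_f$ denotes the component containing $f$.

\subsection{Poset topology} \label{subsection poset}

Topological statements about a poset $P$ refer to the realization $|P|$ of its complex of finite chains. We use three standard facts; see \cite{Bjorner} for the first two and \cite{BM} for the third.
\begin{enumerate}
\item[(P1)] The projections induce a homeomorphism $|P \times Q| \cong |P| \times |Q|$ of compactly generated spaces. Hence $\pi_n(P \times Q) \cong \pi_n(P) \times \pi_n(Q)$.

\item[(P2)] Monotone maps $\varphi, \psi \colon P \to Q$ with $\varphi \le \psi$ are homotopic, relative to any element of $P$ at which they agree.

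\item[(P3)] Let $q \colon P \to Q$ be monotone. Suppose that for all $\xi \in P$, each $\eta \le q(\xi)$ has a unique preimage $\xi' \le \xi$, and each $\eta \ge q(\xi)$ has a unique preimage $\xi' \ge \xi$. Then $|q|$ is a covering map.
\end{enumerate}
In (P3), every chain through $q(\xi)$ lifts to a unique chain through $\xi$, so the open stars of the vertices of $|Q|$ are evenly covered.

\subsection{Trees and covering spaces} \label{subsection trees}

The vertices of a tree fall into two color classes, and we call the class of a vertex its \emph{parity}. The path metric is denoted by $d$.

The topological facts below can be found in \cite[Chapter~1]{Hatcher}. A connected graph $H$ without loops has a universal covering $p \colon T \to H$. Here $T$ is a tree, and $p$ maps $N(a)$ bijectively onto $N(p(a))$ for each vertex $a$. The deck group $F \cong \pi_1(H)$ is free, and it acts simply transitively on each fiber of $p$. Subgroups of $F$ are free. In particular, the centralizer of a non-trivial element of $F$ is a free group with non-trivial center, so it is infinite cyclic.

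Let $F_{ev} \subset F$ be the subgroup of elements that preserve parity. If $H$ is bipartite, then $F_{ev} = F$ and $T/F_{ev} = H$. Otherwise $F_{ev}$ has index $2$, and $T/F_{ev}$ is a connected double cover of $H$.

A connected CW complex having a contractible covering with deck group $\Pi$ is a $K(\Pi,1)$, and its homotopy type depends only on $\Pi$ \cite[Proposition~1.39 and Theorem~1B.8]{Hatcher}. For example, $T/F_{ev}$ is a $K(F_{ev},1)$.

\subsection{Notation and conventions} \label{subsection notation}

From now on, $G$ and $H$ are as in Theorem~\ref{theorem main}. If $G$ has no edge, then $\Hom(G,H)$ has a greatest element and is contractible. We therefore assume that $G$ has an edge, so that every vertex of $G$ has a neighbor. Fix a vertex $v$ of $G$ and a homomorphism $f \colon G \to H$. The existence of $f$ implies that $G$ has no loops and that $H$ has an edge. The symbols $p$, $T$, $F$ and $F_{ev}$ keep the meanings given above.

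\section{Construction of the covering} \label{section construction}

Choose a spanning tree $S$ of $G$ and a lift $\tf \colon S \to T$ of $f|_S$. If $x \sim y$ in $G$, then $\tf(x)$ has exactly one neighbor over $f(y)$. Hence there is a unique $\alpha_{xy} \in F$ with
\[ \tf(x) \sim \alpha_{xy} \tf(y). \]
By uniqueness, $\alpha_{yx} = \alpha_{xy}^{-1}$, and $\alpha_{xy} = 1$ on the edges of $S$.

\begin{definition}
Let $Y$ be the set of maps $\xi$ that assign a non-empty set $\xi(x) \subset V(T)$ to each vertex $x$ of $G$ and satisfy
\begin{equation} \label{equation twisted}
\xi(x) \sim \alpha_{xy}\, \xi(y) \quad \text{whenever } x \sim y.
\end{equation}
Order $Y$ by pointwise inclusion, and let $C$ be the component of $Y$ containing $\tf$. Define a monotone map $q \colon Y \to \Hom(G,H)$ by $q(\xi)(x) = p(\xi(x))$.
\end{definition}

Condition \eqref{equation twisted} for $(x,y)$ is equivalent to the same condition for $(y,x)$. It places each $\xi(x)$ inside the neighborhood of a vertex of $T$. Thus $p$ is injective on $\xi(x)$, and all vertices of $\xi(x)$ have the same parity. This parity is the same for comparable elements of $Y$, so
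\begin{equation} \label{equation parity}
\text{if $\xi \in C$, then every vertex of $\xi(x)$ has the parity of $\tf(x)$.}
\end{equation}

The next proposition is the only place where we use that $H$ has no $4$-cycle.

\begin{proposition} \label{proposition covering}
The map $q$ restricts to a covering $C \to \Hom(G,H)_f$.
\end{proposition}

\begin{proof}
It suffices to check the hypothesis of (P3) for $q \colon Y \to \Hom(G,H)$. Let $\xi \in Y$. If $\eta \le q(\xi)$, then $x \mapsto \xi(x) \cap p^{-1}(\eta(x))$ is a preimage of $\eta$ below $\xi$. It is the only one because $p$ is injective on each $\xi(x)$.

Now let $\eta \ge q(\xi)$. Call a vertex $x$ of $G$ \emph{large} if $|\eta(x)| \ge 2$. If $x$ is large, then the vertices of $\eta(x)$ have exactly one common neighbor $c_x$, and $\eta(y) = \{c_x\}$ for every $y \sim x$. In particular, no two large vertices are adjacent. For large $x$, pick a vertex of $\xi(x)$ and let $b_x$ be its unique neighbor over $c_x$. Then \eqref{equation twisted} gives
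\begin{equation} \label{equation center}
\alpha_{xy}\, \xi(y) = \{ b_x \} \quad \text{for every } y \sim x.
\end{equation}
Put
\[ \xi'(x) = \begin{cases}
N(b_x) \cap p^{-1}(\eta(x)) & \text{if $x$ is large,} \\
\xi(x) & \text{otherwise.}
\end{cases} \]
By \eqref{equation center}, we have $\xi' \ge \xi$, and $\xi'$ satisfies \eqref{equation twisted} on the edges with a large end. On all other edges it agrees with $\xi$, so $\xi' \in Y$. Since $p$ maps $N(b_x)$ bijectively onto $N(c_x) \supset \eta(x)$, we have $q(\xi') = \eta$.

Finally, let $\zeta \ge \xi$ be any preimage of $\eta$. If $x$ is not large, then $\zeta(x)$ is a single point and equals $\xi(x)$. If $x$ is large, then $\zeta(x) \subset N(b_x)$ by \eqref{equation twisted} and \eqref{equation center}, and $p(\zeta(x)) = \eta(x)$. Hence $\zeta = \xi'$.
\end{proof}

\section{Contractibility} \label{section contractibility}

This section proves the following theorem.

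\begin{theorem} \label{theorem contractible}
The poset $C$ is contractible.
\end{theorem}

\subsection{A criterion for contractibility}

The following lemma is an elementary instance of the principle from \cite{Taylor, LZ, MO} mentioned in the introduction.

\begin{lemma} \label{lemma criterion}
Let $P$ be a connected poset and $o \in P$. Suppose that a monotone map $\mu \colon P \times P \to P$ satisfies $\mu(o,\xi) = \mu(\xi,o) = o$ and $\mu(\xi,\xi) \ge \xi$ for all $\xi \in P$. Then $P$ is contractible.
\end{lemma}

\begin{proof}
Let $n \ge 1$. By (P1), $\mu$ induces a homomorphism
\[ \mu_* \colon \pi_n(P,o) \times \pi_n(P,o) \to \pi_n(P,o). \]
Let $\sigma \in \pi_n(P,o)$. The maps $\mu(o,-)$ and $\mu(-,o)$ are constant, so $\mu_*(1,\sigma) = \mu_*(\sigma,1) = 1$. By (P2), the map $\xi \mapsto \mu(\xi,\xi)$ is homotopic to the identity relative to $o$. Therefore
\[ \sigma = \mu_*(\sigma,\sigma) = \mu_*(\sigma,1)\, \mu_*(1,\sigma) = 1. \]
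A connected CW complex with trivial homotopy groups is contractible by Whitehead's theorem \cite[Theorem~4.5]{Hatcher}.
\end{proof}

\subsection{A set-valued median}

The \emph{median} of vertices $a_1,a_2,a_3$ of $T$ is the unique vertex $m$ that lies on the path from $a_i$ to $a_j$ for all $i \ne j$. Termwise adjacent triples need not have adjacent medians: three distinct neighbors of $m$ have the same median as $(m,m,m)$. The following modification corrects this. When $a_1,a_2,a_3$ have the same parity, set
\[ M(a_1,a_2,a_3) = \begin{cases}
\{ m \} & \text{if $m$ also has this parity,} \\
N(m) & \text{otherwise.}
\end{cases} \]
This set is non-empty and symmetric in the three arguments. The map $M$ commutes with every automorphism of $T$, and $M(a,a,b) = \{a\}$.

\begin{lemma} \label{lemma median}
If $a_1,a_2,a_3$ have the same parity and $a_i \sim a_i'$ for $i = 1,2,3$, then
\[ M(a_1,a_2,a_3) \sim M(a_1',a_2',a_3'). \]
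\end{lemma}

\begin{proof}
Let $m$ and $m'$ be the medians of the two triples. The triples have opposite parities. So if $m = m'$, then one of the two sets is $\{m\}$ and the other is $N(m)$, and we are done.

Suppose that $m \ne m'$. The component of $T - m$ containing $m'$ contains $a_i$ for at most one index $i$. Thus, for at least two indices $i$, the path from $a_i$ to $m'$ passes through $m$. Likewise, for at least two indices $i$, the path from $m$ to $a_i'$ passes through $m'$. Some index $i$ has both properties. The walk from $a_i$ to $m$ to $m'$ to $a_i'$ along shortest paths then never backtracks, so
\[ 1 = d(a_i,a_i') = d(a_i,m) + d(m,m') + d(m',a_i'). \]
Hence $m = a_i$ and $m' = a_i'$. The two sets are therefore $\{a_i\}$ and $\{a_i'\}$, which are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem contractible}]
For $\xi, \zeta \in C$, define
\[ \mu(\xi,\zeta)(x) = \bigcup_{a \in \xi(x),\ b \in \zeta(x)} M(\tf(x),a,b). \]
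This makes sense by \eqref{equation parity}. Let $x \sim y$, and write $\alpha = \alpha_{xy}$. For $a \in \xi(x)$, $b \in \zeta(x)$, $a' \in \xi(y)$ and $b' \in \zeta(y)$, condition \eqref{equation twisted} and Lemma~\ref{lemma median} give
\[ M(\tf(x),a,b) \sim M(\alpha \tf(y), \alpha a', \alpha b') = \alpha M(\tf(y),a',b'). \]
Thus $\mu$ is a map $C \times C \to Y$, and it is clearly monotone. The symmetry of $M$ and the identity $M(a,a,b) = \{a\}$ give
\[ \mu(\tf,\xi) = \mu(\xi,\tf) = \tf, \qquad \mu(\xi,\xi) \ge \xi. \]
The image of $\mu$ is connected and contains $\tf$, so it lies in $C$. Now apply Lemma~\ref{lemma criterion} with $o = \tf$.
\end{proof}

\section{Fundamental group of $\Hom(G,H)_f$} \label{section fundamental group}

\subsection{The deck group}

Let $K \subset F$ be the subgroup generated by the elements $\alpha_{xy}$, and let $Z$ be its centralizer in $F$. The group $Z$ acts on $Y$ by $(\beta\xi)(x) = \beta(\xi(x))$, and $q(\beta\xi) = q(\xi)$. The stabilizer of the component $C$ is
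\[ \Pi = \{ \beta \in Z \mid \beta \tf \in C \}. \]
By \eqref{equation parity}, we have $\Pi \subset F_{ev}$.

\begin{proposition} \label{proposition aspherical}
The component $\Hom(G,H)_f$ is a $K(\Pi,1)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition covering} and Theorem~\ref{theorem contractible}, it suffices to show that $\Pi$ is the deck group of $C \to \Hom(G,H)_f$. For this we check that $\Pi$ acts simply transitively on the fiber over $f$. It acts freely there because $F$ acts freely on $V(T)$.

Let $g \in C$ satisfy $q(g) = f$. Then $g$ is single-valued, and it is a lift $S \to T$ of $f|_S$ because $\alpha_{xy} = 1$ on $S$. As $S$ is connected, $g = \beta \tf$ for some $\beta \in F$. For $x \sim y$, the vertices $\alpha_{xy} \beta \tf(y)$ and $\beta \alpha_{xy} \tf(y)$ are both neighbors of $\beta\tf(x)$ lying over $f(y)$. They are therefore equal, and so $\alpha_{xy}\beta = \beta\alpha_{xy}$. Hence $\beta \in \Pi$.
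\end{proof}

For the case $K = 1$ we need a standard folding argument.

\begin{lemma} \label{lemma fold}
Two homomorphisms $G \to T$ whose values at $v$ have the same parity lie in the same component of $\Hom(G,T)$.
\end{lemma}

\begin{proof}
Fix a vertex $u$ of $T$ with this parity. Since $G$ maps to $T$, it is bipartite. Let $\theta \in \Hom(G,T)$ take the value $\{u\}$ on the color class of $v$ and the value $N(u)$ on the other class. We show that every homomorphism $g \colon G \to T$ with $d(u,g(v))$ even lies in the component of $\theta$, by induction on $\sum_x d(u,g(x))$.

Choose $x$ with $d(u,g(x))$ maximal. If this distance is at most $1$, then $g \le \theta$. Otherwise, let $g(x), a, b$ be the first three vertices of the path from $g(x)$ to $u$. By maximality, $g$ sends every neighbor of $x$ to $a$. So we may enlarge the value at $x$ to $\{g(x), b\}$ and then shrink it to $\{b\}$. The result is a homomorphism in the same component, with the same parities and a smaller sum.
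\end{proof}

\subsection{Proof of Theorem~\ref{theorem main}}

We first determine the homotopy type in terms of $K$.

\begin{theorem} \label{theorem precise}
The following hold.
\begin{enumerate}[(1)]
\item If $K \ne 1$, then $\Hom(G,H)_f$ has the homotopy type of a point or a circle. If $K$ is non-abelian, then it is contractible.

\item If $K = 1$, then $G$ is bipartite and $\Hom(G,H)_f \simeq T/F_{ev}$. This is $H$ if $H$ is bipartite, and a connected double cover of $H$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition aspherical}, it suffices to determine $\Pi$.

(1) The group $\Pi$ lies in the centralizer of a non-trivial element of $F$, so it is trivial or infinite cyclic. Thus $K(\Pi,1)$ is a point or a circle up to homotopy. If $\Pi \ne 1$, then $K$ lies in the centralizer of a non-trivial element of $\Pi$, so $K$ is abelian.

(2) All $\alpha_{xy}$ are trivial, so $Y = \Hom(G,T)$ and $Z = F$. In particular, $\tf$ is a homomorphism from $G$ to a tree, and $G$ is bipartite. Lemma~\ref{lemma fold} gives $\beta\tf \in C$ for every $\beta \in F_{ev}$. Hence $\Pi = F_{ev}$, and $\Hom(G,H)_f \simeq K(F_{ev},1) \simeq T/F_{ev}$. The last assertion was noted in Subsection~\ref{subsection trees}.
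\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
The case where $G$ has no edge was settled in Subsection~\ref{subsection notation}. Otherwise, every component of $\Hom(G,H)$ has the form $\Hom(G,H)_f$, and Theorem~\ref{theorem precise} applies to it. If $G$ is not bipartite, then only case (1) can occur.
\end{proof}

\begin{remark}
For a closed walk $v = x_0, x_1, \ldots, x_n = v$ in $G$, the lift of its image that starts at $\tf(v)$ ends at $\alpha_{x_0x_1} \cdots \alpha_{x_{n-1}x_n} \tf(v)$. Since $\alpha_{xy} = 1$ on $S$, it follows that $K$ is the image of $f_* \colon \pi_1(G,v) \to \pi_1(H,f(v)) \cong F$. Thus Theorem~\ref{theorem precise} also recovers the classification of the components by the image of $f_*$ given in \cite[Section~5]{Matsushita}.
\end{remark}

\end{document}
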